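\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\mathrm c}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Mass concentration in the parabolic Anderson model]
{A short proof of mass concentration in the parabolic Anderson model with doubly-exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

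\begin{abstract}
Let $u$ solve $\partial_tu=\Delta u+\xi u$ on $\Z^d$, starting from a unit mass at the origin, where $\xi$ is an i.i.d.\ potential with doubly-exponential upper tails. Biskup, K\"onig and dos Santos proved that, at large times, nearly all of the mass lies within a bounded distance of one site $Z_t$ determined by $\xi$, uniformly over time windows of length $o(t)$. We give a short proof of this theorem, under a weaker tail assumption and with an exponential bound on the mass away from $Z_t$. We use neither eigenvalue order statistics nor the variational problem for the shape of the peaks. A single island is selected by exchanging the potential in two boxes. Its bounded size follows from the independence of the potential at a site from the principal eigenvalue of a punctured neighborhood of that site.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{parabolic Anderson model} (PAM) is the lattice heat equation with a random potential,
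\begin{equation}\label{e:PAM}
\partial_tu(x,t)=\Delta u(x,t)+\xi(x)u(x,t),\qquad u(x,0)=\one_0(x),\qquad x\in\Z^d,\ t>0.
\end{equation}
The variables $\xi(x)$ are real and i.i.d., $|\cdot|$ is the $\ell^1$-norm, and $\Delta f(x):=\sum_{y:|y-x|=1}[f(y)-f(x)]$. For the potentials considered here, \eqref{e:PAM} almost surely has exactly one non-negative solution \cite{GM90}. It is given by the Feynman--Kac formula
\begin{equation}\label{e:FK}
u(x,t)=\E_0\Bigl[\e^{\int_0^t\xi(X_s)\dd s};\,X_t=x\Bigr],
\end{equation}
where $X$ is the random walk with generator $\Delta$ and the subscript gives its starting point. We write $U(t):=\sum_xu(x,t)$ for the total mass.

Formula \eqref{e:FK} rewards the walk for staying on an ``island'' where the principal Dirichlet eigenvalue of $\Delta+\xi$ is large, and charges it for the trip from the origin. For tails close to $\Prob(\xi(0)>a)=\exp\{-\e^{a/\rho}\}$, Biskup, K\"onig and dos Santos \cite{BKS18} proved that one island of bounded size carries nearly all of the mass. Their proof builds on the Poisson limit for the top eigenvalues \cite{BK16} and on the analysis of a variational problem \cite{GM98,GH99,GKM07}.

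We prove the same theorem without these inputs, using three observations. First, the lead of the best island over its competitors can be derived from the randomness of their \emph{positions}, whatever the law of their eigenvalues. Second, a high value of $\xi$ at a site is unlikely to occur together with a high eigenvalue in the punctured neighborhood of that site. This gives a spectral gap of order one, and with it exponential decay. Third, the lead is worth a factor $\exp\{t^{1/2}\}$ or more in \eqref{e:FK}, so a very crude path expansion is enough.

Apart from \eqref{e:FK}, the only result we quote is Martin's bound on lattice animals (Theorem~\ref{t:Martin}). As in \cite{BKS18}, it serves to control the negative values of $\xi$ along one path.

\section{Main results}

We write $\ln_2:=\ln\ln$ and $\ln_3:=\ln\ln\ln$, and $\Prob$ for the law of $\xi$.

\subsection{Assumptions}
The following two conditions are in force throughout.

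\begin{assumption}[Upper tails]\label{A:up}
The variable $\xi(0)$ is unbounded from above, and there is $\rho\in(0,\infty)$ such that $F(a):=\ln_2\bigl(1/\Prob(\xi(0)>a)\bigr)$ obeys
\begin{equation}\label{e:F}
\lim_{a\to\infty}\bigl[F(a+h)-F(a)\bigr]=h/\rho\qquad\text{for every }h>0.
\end{equation}
\end{assumption}

\begin{assumption}[Lower tails]\label{A:low}
With $\xi^-:=\max\{0,-\xi\}$, we have $\int_0^\infty\Prob(\xi^-(0)>\e^s)^{1/d}\,\dd s<\infty$.
\end{assumption}

Assumption~\ref{A:low} is the one made in \cite{BKS18}. For the upper tail, that paper requires $F$ to be differentiable with $F'(a)\to1/\rho$, which implies \eqref{e:F} by the mean value theorem. Our condition also allows atoms at arbitrarily high levels.

\subsection{Results: Mass concentration}
Our goal is the following statement, which is \cite[Theorem~2.3]{BKS18}.

\begin{theorem}[Mass concentration]\label{t:main}
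There is a c\`adl\`ag process $(Z_t)_{t>0}$ in $\Z^d$, a function of $\xi$ alone, with $|Z_t|$ non-decreasing in $t$ and with the following property. For every $\delta>0$ there is $R\in\N$ such that, whenever $0<l_t=o(t)$,
\begin{equation}\label{e:main}
\lim_{t\to\infty}\Prob\Biggl(\,\sup_{s\in[t-l_t,t+l_t]}\ \sum_{x:\,|x-Z_t|>R}\frac{u(x,s)}{U(s)}>\delta\Biggr)=0.
\end{equation}
\end{theorem}

We obtain it from a quantitative version for windows of linear length. For $\theta\in(0,\frac14)$, put
\begin{equation}\label{e:window}
I_t:=\bigl[(1-\tfrac\theta2)t,\,(1+\tfrac\theta2)t\bigr]\qquad\text{and}\qquad\kappa:=\frac{1+2\theta}{1-2\theta}.
\end{equation}

\begin{theorem}[Exponential concentration]\label{t:quant}
Let $Z_t$ be the process defined in Section~\ref{ss:Z}. There are $C,\alpha,\eta>0$, depending only on $d$ and $\rho$, such that for each $\theta\in(0,\frac14)$ the following has probability at least $\kappa^{-d-1}-o(1)$ as $t\to\infty$:
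\begin{equation}\label{e:quant}
\sum_{x:\,|x-Z_t|>R}\frac{u(x,s)}{U(s)}\le C\e^{-\alpha R/2}+\e^{-t^\eta}\qquad\text{for all }s\in I_t\text{ and }R\ge0.
\end{equation}
\end{theorem}

The further theorems of \cite{BKS18}, on path localization, scaling limits, aging and limit profiles, are not reproved here. Our process $Z_t$ is defined slightly differently from theirs. Under their assumptions, \eqref{e:main} with $\delta<\frac12$ shows that the two are within a bounded distance of each other with probability tending to one.

Section~\ref{s:conn} discusses earlier work. Section~\ref{s:key} derives the theorems from six propositions, which are proved in Sections~\ref{s:prep}--\ref{s:loc}.

\section{Connections and heuristics}\label{s:conn}

\subsection{Relations to earlier work}
The growth of $U(t)$ for doubly-exponential tails was determined in \cite{GM98}, and concentration on $t^{o(1)}$ islands was proved in \cite{GKM07}. For heavier tails the mass concentrates on a single site \cite{KLMS09,ST14,FM14}. In these last papers, as in \cite{BKS18}, the best location is singled out by a point process limit. See \cite{K16} for a survey.

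The idea of using the random positions of the islands instead is due to Ding and Xu \cite{DX20}. They used it to prove a one-island theorem for a walk among Bernoulli obstacles, where the eigenvalue statistics were not known. We implement it by an exchange argument (Lemma~\ref{l:swap}), which also gives the uniformity in time required in \eqref{e:main}.

Several other steps have known sources. From \cite{BKS18} we keep the form of the cost functional and the division of paths according to whether they reach the best island. The proofs of \eqref{e:lower} and Proposition~\ref{p:box} are the customary ones; see \cite{GM90,GM98,BKS18}. The comparison \eqref{e:back} comes from the proof of \cite[Theorem~4.1]{GKM07}. Independent boxes and a gap inside each island appear in \cite{BK16}, where the gap is derived from the variational problem. Lemma~\ref{l:cut} is a simple variant of a bound in \cite{GK00,BK01}, and the representation by exponential variables in Lemma~\ref{l:shift} is taken from \cite{GM98}. Lemma~\ref{l:travel} replaces the path expansions of \cite{MP16,BKS18} by a partial form of the self-avoiding walk expansion of the Green function (see \cite{AW15}). Finally, \eqref{e:CT} is a Combes--Thomas estimate \cite{CT73}.

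\subsection{Some heuristics}
This subsection is not used in the proofs. An island at $x$ with eigenvalue $\lambda$ contributes about $\exp\{t(\lambda-c|x|)\}$ to $U(t)$, where $c\approx(\ln_3t)/t$. Suppose that the pairs $(x,\lambda)$ form a Poisson process with intensity $\dd x\otimes\mu(\dd\lambda)$, and let $N(a)$ be the expected number of them with $\lambda-c|x|>a$. Replacing $c$ by $\kappa c$ divides $N(a)$ by $\kappa^d$, for any $\mu$. The probability that some island wins even when it alone pays the price $\kappa c$ is therefore $\int_0^\infty\kappa^{-d}\e^{-N}\dd N=\kappa^{-d}$. This is close to one when $\kappa$ is. So the winner is insensitive to small relative errors in the price of travel, and hence also to small relative changes of $t$.

\section{Main results from key propositions}\label{s:key}

Let $B_n(x):=\{y\in\Z^d:|y-x|\le n\}$ for real $n\ge0$, and $B_n:=B_n(0)$. An \emph{$n$-cube} is a translate of $\{0,\dots,n-1\}^d$. For finite $D\subset\Z^d$, let $H_D$ be $\Delta+\xi$ on $D$ with zero boundary condition and let $\lambda(D)$ be its largest eigenvalue, with $\lambda(\emptyset):=-\infty$. By the Rayleigh--Ritz formula, $\lambda(D)$ is non-decreasing in $D$ and in $\xi$, and
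\begin{equation}\label{e:RR}
\max_D\xi-2d\le\lambda(D)\le\max_D\xi.
\end{equation}
With $\tau_D:=\inf\{s\ge0:X_s\in D\}$, we set
\begin{equation}\label{e:pD}
p_D(x,y,s):=\E_x\Bigl[\e^{\int_0^s\xi(X_v)\dd v};\,X_s=y,\ \tau_{D^\cc}>s\Bigr]=\langle\one_x,\e^{sH_D}\one_y\rangle\le\e^{s\lambda(D)}.
\end{equation}

We use the constants
\begin{equation}\label{e:const}
\eta:=\tfrac1{20}\e^{-2d/\rho},\qquad\eps:=\frac{\rho\eta}{5d},\qquad k:=\lceil2d/\eps\rceil,\qquad\alpha:=\ln\Bigl(1+\frac\eps{2d}\Bigr),
\end{equation}
and the $t$-dependent scales
\begin{equation}\label{e:scales}
c=c_t:=\frac{\ln_3(t+100)}t,\qquad L:=\lfloor t\ln t\rfloor,\qquad r:=\lceil t^{3\eta}\rceil,\qquad\ell:=\lceil t^{5\eta}\rceil.
\end{equation}
Note that $\eta<\frac1{20}$. The \emph{blocks} $Q_i:=\ell i+\{0,\dots,\ell-1\}^d$, $i\in\Z^d$, partition the lattice. We fix $\theta\in(0,\frac14)$. Except in Proposition~\ref{p:Z}, $t$ is assumed to exceed a deterministic threshold that depends on $\theta$ and the law of $\xi(0)$. All $o(\cdot)$ and $O(\cdot)$ terms are deterministic.

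\subsection{Definition of the localization process}\label{ss:Z}
For $y\in\Z^d$ and $t>0$, define
\begin{equation}\label{e:Psi}
\Lambda(y):=\min\bigl\{\xi(y),\,\lambda\bigl(B_{|y|^{6\eta}}(y)\bigr)\bigr\}\qquad\text{and}\qquad\Psi_t(y):=\Lambda(y)-c_t|y|.
\end{equation}
Among the maximizers of $\Psi_t$ with the largest norm, let $Z_t$ be the first in lexicographic order.

\begin{proposition}\label{p:Z}
Almost surely, $Z_t$ is well defined for all $t>0$, it is c\`adl\`ag, and $|Z_t|$ is non-decreasing.
\end{proposition}

\subsection{Properties of the cost functional}
From now on we write $z:=Z_t$, let $Q$ be the block containing $z$, and put
\begin{equation}\label{e:gamma}
\lambda_*:=\lambda(Q),\qquad\gamma_n:=\lambda_*-(1+\theta)c|z|+(1-\theta)cn.
\end{equation}
Part (iii) below says that $z$ remains the best choice when its own travel cost is raised and that of every competitor is lowered.

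\begin{proposition}\label{p:winner}
There are deterministic levels $b=b_t\sim\rho\ln_2t$ and events $\GG_t$ with $\Prob(\GG_t)\ge\kappa^{-d-1}-o(1)$ such that, on $\GG_t$,
\begin{enumerate}
\item[(i)] $t^{1-2\eta}\le|z|\le L$ and $b+3\eps<\gamma_0<\lambda_*\le3\rho\ln_2t$;
\item[(ii)] $\lambda\bigl(B_{t^{7\eta}}(z)\setminus\{z\}\bigr)\le b+\eps$;
\item[(iii)] $\lambda(B_n\setminus\{z\})+1/t\le\gamma_n$ for all $n\in[0,2L]$.
\end{enumerate}
\end{proposition}

The next four propositions hold on the event $\GG_t$ constructed in Section~\ref{s:cost}, for all $s\in I_t$.

\subsection{Mass decomposition and negligible contributions}
We start with two lower bounds.

\begin{proposition}\label{p:lower}
With $C_1:=1+2d/\eps^2$,
\begin{gather}
p_Q(z,z,\sigma)\ge C_1^{-1}\e^{\sigma\lambda_*}\qquad\text{for all }\sigma\ge0,\label{e:stay}\\
u(z,s)\ge\e^{s\gamma_0+|z|}.\label{e:lower}
\end{gather}
\end{proposition}

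Next come upper bounds for the paths that leave $B_L$ and for those that stay in $W:=B_L\setminus\{z\}$.

\begin{proposition}\label{p:box}
We have $\sum_x\bigl[u(x,s)-p_{B_L}(0,x,s)\bigr]\le\e^{-t}$.
\end{proposition}

\begin{proposition}\label{p:avoid}
For all $y\in W$ and $\sigma\in[0,s]$,
\[
\sum_xp_W(y,x,\sigma)\le\exp\bigl\{\sigma\gamma_{|y|}+3(\ln t)^2\bigr\}.
\]
\end{proposition}

\subsection{Localization}
The last proposition controls the walk after its final visit to $z$.

\begin{proposition}\label{p:loc}
There is $C_2=C_2(d,\rho)$ such that, for all $R\ge0$ and all $y\in W$ with $|y-z|=1$,
\[
\int_0^s\e^{-\sigma\lambda_*}\sum_{x:\,|x-z|>R}p_W(y,x,\sigma)\,\dd\sigma\le C_2\e^{-\alpha R/2}+\e^{-t^{2\eta}}.
\]
\end{proposition}

\subsection{Proof of mass concentration results}

\begin{proof}[Proof of Theorem~\ref{t:quant}]
Assume that $\GG_t$ occurs and let $s\in I_t$. A path in $B_L$ that ends at $x\ne z$ either avoids $z$ or leaves it for the last time at some time $s-\sigma$. Hence
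\begin{equation}\label{e:last}
p_{B_L}(0,x,s)=p_W(0,x,s)+\sum_{y\in W:\,|y-z|=1}\int_0^sp_{B_L}(0,z,s-\sigma)\,p_W(y,x,\sigma)\,\dd\sigma.
\end{equation}
The Markov property gives $u(z,s)\ge u(z,s-\sigma)\,p_Q(z,z,\sigma)$, so by \eqref{e:stay}
\begin{equation}\label{e:back}
p_{B_L}(0,z,s-\sigma)\le u(z,s-\sigma)\le C_1\e^{-\sigma\lambda_*}U(s).
\end{equation}
Insert this in \eqref{e:last} and sum over $|x-z|>R$. Apply Proposition~\ref{p:avoid} with $y=0$ to the first term, Proposition~\ref{p:loc} to the second, and Proposition~\ref{p:box} to the paths that leave $B_L$. Since $U(s)\ge\e^{s\gamma_0+|z|}\ge1$ by \eqref{e:lower}, we get
\[
\sum_{x:\,|x-z|>R}\frac{u(x,s)}{U(s)}\le\e^{3(\ln t)^2-|z|}+2dC_1\bigl(C_2\e^{-\alpha R/2}+\e^{-t^{2\eta}}\bigr)+\e^{-t}.
\]
As $|z|\ge t^{1-2\eta}$, this gives \eqref{e:quant} with $C:=2dC_1C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
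The path properties of $Z_t$ are in Proposition~\ref{p:Z}. Choose $R$ with $C\e^{-\alpha R/2}\le\delta/2$. For each $\theta$ we have $[t-l_t,t+l_t]\subset I_t$ when $t$ is large. By Theorem~\ref{t:quant}, the upper limit of the probability in \eqref{e:main} is thus at most $1-\kappa^{-d-1}$. Neither $Z_t$ nor $R$ depends on $\theta$, so we may let $\theta\downarrow0$.
\end{proof}

\section{Preparations}\label{s:prep}

\subsection{Potentials and eigenvalues}
Since $F$ is monotone, \eqref{e:F} implies $F(a)\sim a/\rho$. Consequently $\Prob(\xi(0)>2\rho\ln_2n)=\exp\{-(\ln n)^{2+o(1)}\}$, and the Borel--Cantelli lemma shows that, almost surely,
\begin{equation}\label{e:max}
\max_{B_n}\xi\le2\rho\ln_2n\qquad\text{for all large }n.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:Z}]
The function $t\mapsto\ln_3(t+100)$ is concave and positive on $[0,\infty)$, so $c_t$ is continuous and strictly decreasing. By \eqref{e:max}, as $t$ ranges over a compact subset of $(0,\infty)$, only finitely many $y$ ever satisfy $\Psi_t(y)\ge\Psi_t(0)$. Thus $Z_t$ exists. Moreover, for $t'$ slightly larger (respectively, smaller) than $t$, the maximizers of $\Psi_{t'}$ are exactly the maximizers of $\Psi_t$ with the largest (respectively, smallest) norm. So $Z$ is c\`adl\`ag. For $s<t$, adding $\Psi_s(Z_s)\ge\Psi_s(Z_t)$ and $\Psi_t(Z_t)\ge\Psi_t(Z_s)$ gives $(c_s-c_t)(|Z_t|-|Z_s|)\ge0$.
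\end{proof}

For the lower tail we use the following result. In $d=1$ it is a consequence of the strong law of large numbers.

\begin{theorem}[{Martin \cite[Theorem~1.1]{M02}}]\label{t:Martin}
Let $(\zeta(x))_{x\in\Z^d}$ be i.i.d.\ and non-negative, and suppose that $\int_0^\infty\Prob(\zeta(0)>s)^{1/d}\dd s<\infty$. There is a constant $C_0$ such that, almost surely, $\sum_{x\in S}\zeta(x)\le C_0|S|$ for all sufficiently large finite connected sets $S\ni0$.
\end{theorem}

By Assumption~\ref{A:low}, this applies to $\zeta:=\ln\max\{1,\xi^-\}$, which is the meaning of $\zeta$ from now on.

We need two facts about eigenvalues. The first is deterministic.

\begin{lemma}[Cutting into cubes]\label{l:cut}
For finite $D$ and $n\in\N$, we have $\lambda(D)\le\max_K\lambda(D\cap K)+2d/n$, where $K$ ranges over the $n$-cubes.
\end{lemma}

\begin{proof}
Let $\phi$ be an $\ell^2$-normalized principal eigenfunction of $H_D$, extended by zero. Partition $\Z^d$ into a grid of $n$-cubes, and call an edge \emph{cut} if it joins two different cubes. Then
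\[
\lambda(D)=\sum_K\langle\phi\one_K,H_D\phi\one_K\rangle+\sum_{\{x,y\}\text{ cut}}2\phi(x)\phi(y)\le\max_K\lambda(D\cap K)+\sum_{\{x,y\}\text{ cut}}\bigl[\phi(x)^2+\phi(y)^2\bigr].
\]
Each edge is cut in a fraction $1/n$ of the translates of the grid. The average of the last sum over these translates is therefore $2d/n$.
\end{proof}

The second says that a small change of level has a small effect on the exponent of the tail.

\begin{lemma}[Change of level]\label{l:shift}
Let $K$ be finite, $h>0$ and $0<\nu<\e^{-h/\rho}$. There is $C'$ such that
\[
\Prob\bigl(\lambda(K)>a-h\bigr)\le C'\,\Prob\bigl(\lambda(K)>a\bigr)^\nu\qquad\text{for all }a\in\R.
\]
\end{lemma}

\begin{proof}
Let $\varphi(a):=-\ln\Prob(\xi(0)>a)$ and $\psi(v):=\min\{a:\varphi(a)\ge v\}$ for $v>0$. We may write $\xi(x)=\psi(T(x))$ with $T(x)$ i.i.d.\ exponential of mean one. Pick $\beta\in(\e^{h/\rho},1/\nu)$. By \eqref{e:F} there is $v_0\ge0$ such that $\varphi(a+h)\le\beta\varphi(a)+v_0$ for all $a\in\R$. Hence $\psi(\beta v+v_0)\ge\psi(v)+h$ for all $v>0$.

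It follows that, if $\lambda(K)>a-h$, the principal eigenvalue in $K$ for the potential $\psi(\beta T+v_0)$ exceeds $a$. The law of $(\beta T(x)+v_0)_{x\in K}$ has a density with respect to that of $(T(x))_{x\in K}$, bounded by a constant times $\exp\{(1-1/\beta)\sum_{x\in K}T(x)\}$. This density has a finite moment of order $1/(1-\nu)$, because $1-1/\beta<1-\nu$. H\"older's inequality gives the claim.
\end{proof}

\subsection{Islands}
Let $q(a)$ be the probability that a given $k$-cube $K$ has $\lambda(K)>a$, and define
\begin{equation}\label{e:b}
b:=\min\{a:q(a)\le t^{-d+\eta}\},\qquad\text{so that}\qquad q(b)\le t^{-d+\eta}<q(b-\eps).
\end{equation}
An \emph{island} is a $k$-cube $K$ with $\lambda(K)>b$. By \eqref{e:RR},
\[
\Prob\bigl(\xi(0)>b+2d\bigr)\le t^{-d+\eta}\le k^d\,\Prob\bigl(\xi(0)>b-\eps\bigr).
\]
Since $F(a)\sim a/\rho$, this gives $b\sim\rho\ln_2t$. The left inequality also reads $\e^{F(b+2d)}\ge(d-\eta)\ln t$, while $\e^{F(b)}=(20\eta+o(1))\e^{F(b+2d)}$ by \eqref{e:F} and \eqref{e:const}. Therefore
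\begin{equation}\label{e:high}
\Prob\bigl(\xi(0)>b\bigr)\le t^{-10d\eta}.
\end{equation}

\begin{lemma}[Typical potentials]\label{l:typical}
Let $m:=\lceil(\ln t)^3\rceil$ and let $\EE_t$ be the event that the following hold.
\begin{enumerate}
\item[(E1)] $\max_{B_n}\xi\le2\rho\ln_2n$ for all $n\ge t$, and $\sum_S\zeta\le C_0|S|$ for all finite connected $S\ni0$ with $|S|\ge\sqrt t$.
\item[(E2)] For each $x\in B_L$, at most $\ln t$ sites of $B_m(x)$ have $\xi>b/2$.
\item[(E3)] No island meets $B_{2t^{1-2\eta}}$. If an island meets $B_{4L}$, then every $r$-cube that meets this island lies inside a block.
\item[(E4)] Some $k$-cube $K\subset B_{t/\ln t}$ has $\lambda(K)>b+4\eps$.
\item[(E5)] If $x\in B_{4L}$ and $\xi(x)>b$, then $\lambda\bigl(B_{t^{7\eta}}(x)\setminus\{x\}\bigr)\le b+\eps$.
\end{enumerate}
Then $\Prob(\EE_t)\to1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
(E1) follows from \eqref{e:max} and Theorem~\ref{t:Martin}.

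(E2) We have $\Prob(\xi(0)>b/2)=\exp\{-(\ln t)^{1/2+o(1)}\}\le\e^{-2d}/|B_m|$. So a given $x$ fails with probability at most $(\e^{-2d})^{\ln t}=t^{-2d}$, whereas $|B_L|=t^{d+o(1)}$.

(E3) There are $O(t^{d-2d\eta})$ positions of a $k$-cube that the first requirement forbids, and $O(L^dr/\ell)=t^{d-2\eta+o(1)}$ that the second forbids. Each is an island with probability at most $t^{-d+\eta}$.

(E4) Since $\e^{-5\eps/\rho}=\e^{-\eta/d}>1-\eta/d$, we can apply Lemma~\ref{l:shift} with $h=5\eps$ and some $\nu>1-\eta/d$. By \eqref{e:b}, $q(b+4\eps)$ is then at least a constant times $t^{-(d-\eta)/\nu}$, and $(d-\eta)/\nu<d$. The ball $B_{t/\ln t}$ contains $t^{d-o(1)}$ disjoint $k$-cubes, whose eigenvalues are independent.

(E5) Suppose this fails at $x$. By Lemma~\ref{l:cut} and $2d/k\le\eps$, some $k$-cube $K$ that meets $B_{t^{7\eta}}(x)$ has $\lambda(K\setminus\{x\})>b$. There are $t^{d+7d\eta+o(1)}$ pairs $(x,K)$. For each of them, the events $\{\xi(x)>b\}$ and $\{\lambda(K\setminus\{x\})>b\}$ are independent. By \eqref{e:b} and \eqref{e:high}, the probability of failure is at most
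\[
t^{d+7d\eta+o(1)}\cdot t^{-10d\eta}\cdot t^{-d+\eta}=o(1).\qedhere
\]
\end{proof}

By Lemma~\ref{l:cut}, every finite set with eigenvalue above $b+\eps$ meets an island. So on $\EE_t$, if $D\subset B_{2L}$ and $K$ is an $r$-cube with $\lambda(D\cap K)>b+\eps$, then $K$ lies inside a block by (E3). Applying Lemma~\ref{l:cut} with $n=r$, we conclude that on $\EE_t$
\begin{equation}\label{e:blocks}
\lambda(D)\le\max\Bigl\{b+\eps,\ \max_j\lambda(D\cap Q_j)\Bigr\}+\frac{2d}r\qquad\text{for all }D\subset B_{2L}.
\end{equation}

\section{Path expansions}

The next lemma shows that travel costs about $\ln b\sim\ln_3t$ per unit of distance. The energy $\gamma$ may be very close to the spectrum.

\begin{lemma}[Cost of travel]\label{l:travel}
On $\EE_t$, for all $D\subset B_L$, all $\gamma\ge\max\{b,\lambda(D)+1/t\}$ and all $y,v\in D$,
\begin{equation}\label{e:travel}
\E_y\Bigl[\e^{\int_0^{\tau_{\{v\}}}(\xi(X_s)-\gamma)\dd s};\,\tau_{\{v\}}<\tau_{D^\cc}\Bigr]\le2\e^{2(\ln t)^2}\Bigl(\frac{8d}b\Bigr)^{|y-v|}.
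\end{equation}
\end{lemma}

\begin{proof}
Put $g(x):=(\gamma+2d-\xi(x))^{-1}$, which is positive on $D$ by \eqref{e:RR}. Integrating out the holding times shows that the expectation equals $\sum_\pi\prod_{j<n}g(\pi_j)$. The sum is over nearest-neighbor paths $\pi=(\pi_0,\dots,\pi_n)$ in $D$, of any length, that start at $y$ and end at their first visit to $v$. In the same way, the sum of $\prod_{j\le n}g(\pi_j)$ over all paths in $D$ from $x$ to $x$, including the one with $n=0$, equals
\begin{equation}\label{e:loops}
\int_0^\infty\e^{-\gamma\sigma}p_D(x,x,\sigma)\,\dd\sigma\le\frac1{\gamma-\lambda(D)}\le t.
\end{equation}

Let $\Pi:=\{x:\xi(x)>b/2\}$. Follow $\pi$ from its start, and whenever it is at a site $x\in\Pi$, erase the loop up to its last visit to $x$. The result is a path $\pi'$ from $y$ to $v$ that visits each site of $\Pi$ at most once, and $\pi$ is determined by $\pi'$ and the erased loops. Sum over the loops with $\pi'$ fixed. By \eqref{e:loops}, each non-terminal vertex of $\pi'$ in $\Pi$ contributes a factor of at most $t$. Every other non-terminal vertex $x$ contributes $g(x)\le2/b$.

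Suppose $\pi'$ has $n$ steps. Any $m$ consecutive vertices lie in a ball of radius $m$, so by (E2) at most $(1+n/m)\ln t$ of its non-terminal vertices are in $\Pi$. The total weight of the paths that reduce to $\pi'$ is thus at most
\[
(2/b)^n(tb)^{(1+n/m)\ln t}\le\e^{2(\ln t)^2}(4/b)^n,
\]
where we used $b\le t$ and $2(\ln t)^2/m\le\ln2$. There are at most $(2d)^n$ choices of $\pi'$. Summing over $n\ge|y-v|$ gives \eqref{e:travel}.
\end{proof}

\section{Analysis of the cost functional}\label{s:cost}

\subsection{An exchange argument}
The following lemma makes no assumption on the distribution of the variables.

\begin{lemma}[Stability of the maximizer]\label{l:swap}
Let $\kappa>1$ and $\omega,N>0$, and let $(Y_i)_{i\in B_N}$ be i.i.d.\ real random variables. Define
\begin{align*}
A_i&:=\bigl\{Y_i-\omega|i|\ge Y_j-\omega|j|\text{ for all }j\ne i\bigr\},\\
A_i'&:=\bigl\{Y_i-\kappa\omega|i|>Y_j-\omega|j|\text{ for all }j\ne i\bigr\},
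\end{align*}
and $p:=\max_i\Prob(A_i)$. There is $C_3=C_3(d,\kappa)$ such that $\Prob\bigl(\bigcup_iA_i'\bigr)\ge\kappa^{-d-1}-C_3p$.
\end{lemma}

\begin{proof}
Let $|j|>\kappa|i|$ and suppose that $A_j$ occurs. Exchange $Y_i$ and $Y_j$. The value moved to $i$, charged $\kappa\omega|i|$, scores strictly more than the old maximum $Y_j-\omega|j|$. The value moved to $j$ scores less than it did at $i$, and all other scores are unchanged. So $A_i'$ occurs after the exchange, and therefore
\begin{equation}\label{e:swap}
\Prob(A_i')\ge\Prob(A_j)\qquad\text{whenever }|j|>\kappa|i|.
\end{equation}
For $v\in(0,p)$, let $n$ be the largest norm of an index $j$ with $\Prob(A_j)>v$. By \eqref{e:swap},
\[
\#\{i:\Prob(A_i')>v\}\ge\#\{i:|i|<n/\kappa\}\ge\kappa^{-d-1}|B_n|-C_3\ge\kappa^{-d-1}\#\{j:\Prob(A_j)>v\}-C_3.
\]
The middle inequality holds for all $n$ with a suitable $C_3$, because $\#\{i:|i|<n/\kappa\}/|B_n|\to\kappa^{-d}$. Integrating over $v\in(0,p)$ gives $\sum_i\Prob(A_i')\ge\kappa^{-d-1}\sum_j\Prob(A_j)-C_3p$. The events $A_i'$ are disjoint, and at least one $A_j$ always occurs.
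\end{proof}

\subsection{Proof of Proposition~\ref{p:winner}}
We first select a block by Lemma~\ref{l:swap}, and only at the end show that it contains $Z_t$. We use throughout that $\bigl||x|-\ell|j|\bigr|\le d\ell$ for $x\in Q_j$.

\smallskip\noindent\emph{Step 1: The best block.}
Apply Lemma~\ref{l:swap} with $\kappa$ from \eqref{e:window} and
\[
Y_j:=\lambda(Q_j),\qquad N:=3L/\ell,\qquad\omega:=(1-2\theta)c\ell.
\]
The blocks with $j\in B_N$ cover $B_{2L}$ and lie in $B_{4L}$. On $\EE_t$, the cube in (E4) lies in a block $Q_{j_0}$, by (E3). Since $c\ell|j_0|\le c(t/\ln t+d\ell)=o(1)$,
\begin{equation}\label{e:j0}
Y_{j_0}-\kappa\omega|j_0|>b+3\eps.
\end{equation}
Hence on $A_j\cap\EE_t$ we have $Y_j>b+\eps$, so that $Q_j$ meets an island. It follows that
\[
p\le\Prob(\EE_t^\cc)+(\ell+k)^d\,t^{-d+\eta}=o(1).
\]
Thus $\GG_t:=\EE_t\cap\bigcup_iA_i'$ has probability at least $\kappa^{-d-1}-o(1)$.

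Assume now that $\GG_t$ occurs, and let $i$ be the index for which $A_i'$ holds. For the rest of this proof, $Q:=Q_i$ and $\lambda_*:=\lambda(Q_i)$. With $\Phi:=\lambda_*-(1+2\theta)c\ell|i|$ we have
\begin{equation}\label{e:Phi}
\lambda(Q_j)<\Phi+(1-2\theta)c\ell|j|\quad\text{for }j\in B_N\setminus\{i\},\qquad\text{and}\qquad\Phi>b+3\eps.
\end{equation}
The second inequality follows from \eqref{e:j0}, whether or not $i=j_0$. In particular $Q$ meets an island, so by (E3) all its sites have norm at least $t^{1-2\eta}$. By (E1), $\lambda_*\le3\rho\ln_2t$.

\smallskip\noindent\emph{Step 2: Any high site of $Q$ can serve as its center.}
Let $z$ be any site of $Q$ with $\xi(z)>b$, and define $\gamma_n$ by \eqref{e:gamma} with this $z$. Then (ii) holds by (E5), and so $\lambda(Q\setminus\{z\})\le b+\eps$. Also,
\[
\Phi\le\gamma_0-\theta c|z|+2dc\ell.
\]
For $n\le2L$, a block $Q_j$ that meets $B_n$ has $\ell|j|\le n+d\ell$. Hence \eqref{e:blocks} and \eqref{e:Phi} give
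\[
\lambda(B_n\setminus\{z\})\le\Phi+(1-2\theta)c(n+d\ell)+\frac{2d}r\le\gamma_n-\theta c|z|+3dc\ell+\frac{2d}r.
\]
Now $c|z|\ge t^{-2\eta}$, whereas $c\ell$, $1/r$ and $1/t$ are all $O(t^{-3\eta})$. This proves (iii) for $z$, and also $\gamma_0\ge\Phi>b+3\eps$.

\smallskip\noindent\emph{Step 3: $Z_t$ is such a site.}
Let $z_0$ maximize $\xi$ over $Q$, so that $\xi(z_0)\ge\lambda_*>b$ and Step~2 applies to $z_0$. Since $|z_0|^{6\eta}\ge t^{6\eta(1-2\eta)}\ge d\ell$, the ball in the definition of $\Lambda(z_0)$ contains $Q$. Thus $\Lambda(z_0)\ge\lambda_*$ and
\begin{equation}\label{e:PsiZ}
\Psi_t(Z_t)\ge\lambda_*-c|z_0|>b.
\end{equation}
This implies $\xi(Z_t)>b+c|Z_t|$. As $2\rho\ln_2n<cn$ for $n>L$, (E1) gives $|Z_t|\le L$.

Let $B$ be the ball in the definition of $\Lambda(Z_t)$; its radius is at most $L^{6\eta}$. Suppose $z_0\notin B$. Then (iii), applied to $z_0$ with $n=|Z_t|+L^{6\eta}$, yields
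\[
\Psi_t(Z_t)\le\lambda(B)-c|Z_t|\le\lambda_*-(1+\theta)c|z_0|+cL^{6\eta}.
\]
This contradicts \eqref{e:PsiZ}, because $L^{6\eta}=o(t^{1-2\eta})$. Hence $z_0\in B$, and so $Q\subset B_{t^{7\eta}}(Z_t)$. Since $\xi(Z_t)>b$ and $\lambda(Q)>b+\eps$, (E5) forces $Z_t\in Q$. Step~2 therefore applies to $z=Z_t$, and (i)--(iii) follow.\qed

\section{Mass decomposition}

\subsection{Lower bound for the total mass}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Let $\phi$ be an $\ell^2$-normalized principal eigenfunction of $H_Q$, and let $\tilde\phi$ be its restriction to $Q':=Q\setminus\{z\}$. The eigenvalue equation on $Q'$ reads
\[
(\lambda_*-H_{Q'})\tilde\phi(x)=\phi(z)\one_{\{|x-z|=1\}}.
\]
By Proposition~\ref{p:winner}(i) and (ii), $\lambda(Q')\le\lambda_*-\eps$. Hence $1-\phi(z)^2=\|\tilde\phi\|_2^2\le2d\,\phi(z)^2/\eps^2$, that is, $\phi(z)^2\ge1/C_1$. The spectral expansion gives $p_Q(z,z,\sigma)\ge\phi(z)^2\e^{\sigma\lambda_*}$, which proves \eqref{e:stay}.

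For \eqref{e:lower}, put $n:=|z|$, fix a shortest path $\pi_0=0,\dots,\pi_n=z$, and let $w_j:=\lambda_*+2d+\xi^-(\pi_j)$. In \eqref{e:FK}, keep only the walks that first follow $\pi$, holding at $\pi_j$ for a time at most $1/w_j$, and afterwards stay in $Q$. Since $\gamma_0>0$, we have $\lambda_*>cn$, so these walks reach $z$ by time $n/\lambda_*\le1/c\le s$. Using \eqref{e:stay} for the remaining time, we get
\[
u(z,s)\ge\frac{\e^{s\lambda_*}}{C_1}\prod_{j<n}\int_0^{1/w_j}\e^{-w_j\sigma}\dd\sigma\ge\frac{\e^{s\lambda_*}}{C_1}\prod_{j<n}\frac1{2w_j}.
\]
We have $w_j\le(\lambda_*+2d+1)\e^{\zeta(\pi_j)}$ and $\lambda_*\le3\rho\ln_2t$. By (E1), therefore, $\sum_{j<n}\ln(2w_j)\le n(\ln_3t+O(1))$. On the other hand,
\[
s\lambda_*-s\gamma_0=(1+\theta)scn\ge(1+\tfrac\theta4)\,n\ln_3t.
\]
Combining the last three bounds proves \eqref{e:lower}.
\end{proof}

\subsection{Macrobox truncation}

\begin{proof}[Proof of Proposition~\ref{p:box}]
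A walk that leaves $B_L$ by time $s\le2t$ makes some number $n>L$ of jumps in $[0,s]$, and stays in $B_n$ during that time. The number of jumps is Poisson with mean $2ds$. By (E1), these walks contribute at most
\[
\sum_{n>L}\e^{4\rho t\ln_2n}\frac{(4dt)^n}{n!}\le\sum_{n>L}\Bigl(\frac{4\e^2dt}n\Bigr)^n\le\sum_{n>L}\e^{-n}\le\e^{-t},
\]
where we used $4\rho t\ln_2n\le n$ for $n>L$, and $n!\ge(n/\e)^n$.
\end{proof}

\subsection{Negligible contributions}

\begin{proof}[Proof of Proposition~\ref{p:avoid}]
Classify the paths by the largest value $n\in\{|y|,\dots,L\}$ of $|X|$ on $[0,\sigma]$. A path in class $n$ stays in $D:=B_n\setminus\{z\}$ and visits some $v\in D$ with $|v|=n$. By Proposition~\ref{p:winner}(i) and (iii), Lemma~\ref{l:travel} applies to $D$ with $\gamma=\gamma_n$. Use the strong Markov property at $\tau_{\{v\}}$. By \eqref{e:pD}, the rest of the path contributes at most $|D|\exp\{(\sigma-\tau_{\{v\}})\gamma_n\}$. Summing over $v$, and using $|y-v|\ge n-|y|$, we find that class $n$ contributes at most
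\[
2|B_L|^2\,\e^{2(\ln t)^2}\,\e^{\sigma\gamma_n}\Bigl(\frac{8d}b\Bigr)^{n-|y|}.
\]
Since $\sigma\le(1+\frac\theta2)t$ and $\ln b\sim\ln_3t$, we have $(1-\theta)c\sigma\le\ln(b/8d)$. Hence $\e^{\sigma\gamma_n}(8d/b)^{n-|y|}\le\e^{\sigma\gamma_{|y|}}$. It remains to sum over $n$ and note that $2(L+1)|B_L|^2\le\e^{(\ln t)^2}$.
\end{proof}

\section{Localization}\label{s:loc}

\begin{proof}[Proof of Proposition~\ref{p:loc}]
Let $V:=W\cap B_r(z)$. By Proposition~\ref{p:winner}(i) and (ii), $\lambda(V)\le\lambda_*-2\eps$. Multiply the off-diagonal entries of $H_V$ by $\e^\alpha$. This raises the largest eigenvalue by at most $2d(\e^\alpha-1)=\eps$, and it multiplies the weight of a path in \eqref{e:pD} by $\e^\alpha$ for each jump. A path from $y$ to $x$ makes at least $|x-y|$ jumps, so
\begin{equation}\label{e:CT}
\e^{-\sigma\lambda_*}p_V(y,x,\sigma)\le\e^{-\alpha|x-y|-\eps\sigma}.
\end{equation}
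The paths that stay in $V$ thus contribute at most
\[
\frac1\eps\sum_{x:\,|x-z|>R}\e^{-\alpha(|x-z|-1)}\le C_2\e^{-\alpha R/2}
\]
to the integral in the proposition, for a suitable $C_2=C_2(d,\rho)$.

Every other path leaves $V$ for the first time by a jump from some $v\in V$ with $|v-z|=r$ to a neighbor $v'\in W\setminus V$. Hence
\[
p_W(y,x,\sigma)-p_V(y,x,\sigma)=\sum_{(v,v')}\int_0^\sigma p_V(y,v,\sigma')\,p_W(v',x,\sigma-\sigma')\,\dd\sigma',
\]
where the sum has at most $2d|B_r|$ terms. Since $|v'|\le|z|+r+1\le(1+\theta)|z|$, we have $\gamma_{|v'|}\le\lambda_*$. Applying \eqref{e:CT} to the first factor and Proposition~\ref{p:avoid} to the second, we get
\[
\e^{-\sigma\lambda_*}\sum_x\bigl[p_W(y,x,\sigma)-p_V(y,x,\sigma)\bigr]\le\frac{2d|B_r|}\eps\,\e^{-\alpha(r-1)+3(\ln t)^2}.
\]
As $r\ge t^{3\eta}$ and $s\le2t$, the integral of the right-hand side over $\sigma\in[0,s]$ is at most $\e^{-t^{2\eta}}$.
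\end{proof}

\end{document}
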